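\documentclass[11pt]{amsart}
\usepackage[parfill]{parskip}
\usepackage{amssymb,amsthm,fullpage}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\restatedname}{}
\newtheorem*{restatedinner}{\restatedname}
\newenvironment{restated}[1]{\renewcommand{\restatedname}{#1}\begin{restatedinner}}{\end{restatedinner}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\tr}{tr}

\title{Moufang loops and three-fold covers of the three-sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Each closed, connected, oriented three-manifold $M$ is presented by a $3$-colored knot, as an irregular dihedral cover of $S^3$. Call a move on colored links local if it takes place in a ball whose preimage is a union of balls. Two local moves are known to relate all presentations of $M$ once a fourth sheet is added. We prove that with three sheets no finite set of local moves suffices, for any $M$: infinitely many equivalence classes always remain. If $M$ is hyperbolic, or is a homology sphere other than $S^3$, infinitely many classes remain even when all local moves are allowed. The obstruction is a non-associative refinement of the fundamental group. It is a Moufang loop, read off from the colored diagram, whose largest group quotient is $\pi_1(M)$.
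\end{abstract}

\maketitle

\section{Introduction}

The description of three-manifolds as branched covers of the sphere goes back to Alexander~\cite{Al}. By a theorem of Hilden, Hirsch and Montesinos~\cite{Hil,Hir,Mo74}, three sheets are enough: any closed, connected, oriented three-manifold $M$ is the irregular dihedral cover determined by a Fox $3$-colored knot. We call a $3$-colored link whose cover is $M$ a {\it presentation} of $M$.

Montesinos asked for moves relating any two presentations of the same manifold. A {\it covering move} replaces a colored tangle $T$ in a ball by a colored tangle $T'$ with the same boundary, where the covers of the ball branched along $T$ and $T'$ are homeomorphic relative to their common boundary. We say that the move is {\it local} if these covers are disjoint unions of balls, so that the modification is confined to balls both upstairs and downstairs. The basic example is the {\it Montesinos move}, which inserts three half-twists between two strands of different colors. In Theorem~\ref{finite.thm}, we show that finitely many local moves never relate all presentations of a manifold, not even those of $S^3$.

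Our starting point is the linear system with which Perko~\cite{Pe} and Cahn and Kjuchukova~\cite{CK} compute linking numbers in $M$. It has one unknown for each arc of the diagram and one equation for each crossing. Up to sign conventions, its homogeneous part reads $z=x+y$ where three colors meet, and $z=2x-y$ where the colors agree; here $x$ belongs to the over-arc. Written multiplicatively, the equations become
\[
z=xy\qquad\text{and}\qquad z=xy^{-1}x .
\]
We observe that their invariance under Reidemeister and Montesinos moves does not require the associative law. The Moufang identities, which hold in the octonions, are enough. The solutions in a group depend only on $M$. The solutions in the octonions depend on the presentation.

The moves problem has a long history. Montesinos showed that his move is not sufficient in general~\cite{Mo85}. One way to see this is four-dimensional. If the move related all presentations of $\#^k(S^1\times S^2)$, then every closed oriented four-manifold would be a three-fold cover of $S^4$, and this fails for $T^4$ by~\cite{BE}. Building on work of Birman and Wajnryb~\cite{BW}, Piergallini found a complete set consisting of the Montesinos move and three non-local moves~\cite{Pi91}. He later proved that two local moves suffice after a trivial fourth sheet is added~\cite{Pi95}. Covers of higher degree were treated by Apostolakis~\cite{Ap}, Bobtcheva and Piergallini~\cite{BP}, and Mukherjea~\cite{Mu}. In particular, the same two local moves relate any two simple covers by $M$ after stabilization to a common degree of at least four~\cite{BP}. Our results show that in degree three the failure of local moves is not confined to special manifolds, and that no finite list of further local moves repairs it.

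Several ingredients come from earlier work. The involutions of Section~\ref{loops.sec} belong to the correspondence between Moufang loops and groups with triality, due to Glauberman and Doro~\cite{Gl,Do}; we follow the geometric form found in~\cite{Ha,NV}. Colorings compatible with the four-sheeted moves were studied by Nosaka~\cite{No}, and these arise from groups. Moufang loops have been used to color ordinary link diagrams by Niebrzydowski~\cite{Ni}. Our realization of links in $M$ by arcs in $S^3$ is in the spirit of Edmonds~\cite{Ed} and Montesinos~\cite{Mo75,Mo78}.

\subsection{Outline of the construction and the main theorems}\label{outline.sec}
Let $L$ be a presentation of $M$. We distinguish $L$ from other presentations in four steps.
\begin{enumerate}
\item Color the arcs of $L$ by elements of a Moufang loop $P$. The universal such coloring defines a loop $Q(L)$.
\item Modify $L$, without changing $M$, so that $Q(L)$ maps onto a prescribed loop.
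\item Determine the effect of a local move on the number $h_P(L)$ of colorings, for suitable finite loops $P$.
\item Construct presentations whose numbers of colorings are incompatible with these effects.
\end{enumerate}

Steps (1) and (2) are summarized by the next two propositions. We write $\overline P$ for the largest quotient of $P$ which is a group. The definition of $Q(L)$ involves a choice of base data, described in Section~\ref{fundamental.sec}; the numbers $h_P(L)$ do not.

\begin{prop}\label{loop.prop}
Let $L$ be a presentation of $M$. The finitely presented Moufang loop $Q(L)$ is unchanged by Montesinos moves, and $\overline{Q(L)}\cong\pi_1(M)$.
\end{prop}

\begin{prop}\label{realize.prop}
Let $P$ be a finitely generated Moufang loop. Suppose there is a homomorphism $\pi_1(M)\to P$ whose composition with $P\to\overline P$ is onto. Then $M$ is presented by a knot $\alpha$ such that $Q(\alpha)$ maps onto $P$.
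\end{prop}

Steps (3) and (4) yield our main results.

\begin{thm}\label{finite.thm}
Let $M$ be a closed, connected, oriented three-manifold and let $\mathcal F$ be a finite set of local moves. There are infinitely many $3$-colored knots presenting $M$, no two of which are related by isotopy and moves from $\mathcal F$.
\end{thm}

\begin{thm}\label{all.thm}
Suppose that $\pi_1(M)$ has an irreducible representation in $SL_2(\mathbb C)$. There are infinitely many $3$-colored knots presenting $M$, no two of which are related by isotopy and local moves. This remains true if one allows all covering moves whose covers are disjoint unions of balls and solid tori.
\end{thm}

The hypothesis of Theorem~\ref{all.thm} holds for hyperbolic manifolds~\cite[Proposition 3.1.1]{CS}. By a theorem of Zentner~\cite{Ze}, it also holds for every integral homology sphere other than $S^3$.

\begin{cor}\label{homology.cor}
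Let $M$ be an integral homology sphere. Local moves relate all presentations of $M$ if and only if $M=S^3$.
\end{cor}

\subsection{The role of the fourth sheet}
The second local move of~\cite{Pi95} lets a strand colored $(12)$ pass through a strand colored $(34)$. Suppose these strands carry loop elements $x$ and $z$, and that a strand colored $(23)$, carrying $y$, passes under both. Its label becomes $(xy)z$ or $x(yz)$, depending on the order. Thus the additional move is the one which imposes associativity, and it has no counterpart with three sheets.

We also note the limits of our results. Theorem~\ref{finite.thm} concerns local moves in the sense defined above, and not covering moves whose covers have positive genus. We do not know whether all local moves together suffice for lens spaces. Nor do we obtain a new ribbon obstruction, which is the application pursued in~\cite{CK}.

\subsection{Overview of the article}
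Section~\ref{colorings.sec} introduces colorings by Moufang loops and contains the proof of Proposition~\ref{loop.prop}. In Section~\ref{constructing.sec} we prove Proposition~\ref{realize.prop}. Theorems~\ref{finite.thm} and~\ref{all.thm} and Corollary~\ref{homology.cor} are proved in Section~\ref{counting.sec}. Section~\ref{examples.sec} gives examples, among them an explicit pair of presentations which no sequence of local moves relates.

\section{A non-associative coloring of the branching set}\label{colorings.sec}

\subsection{Irregular dihedral covers}\label{covers.sec}
A $3$-colored link is a link $L\subset S^3$ with a surjection $\rho:\pi_1(S^3-L)\to S_3$ which sends meridians to transpositions, called {\it colors}. We consider $\rho$ up to renumbering of the sheets. It determines a connected three-fold branched cover $f:M\to S^3$. The preimage of $L$ consists of curves of branching index $1$ and curves of branching index $2$. We denote the three preimages of the basepoint by $p_1,p_2,p_3$.

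A colored tangle in a ball is defined in the same way, with the basepoint on the boundary, except that $\rho$ need not be onto. Suppose that the cover of the ball is a union of $c$ disjoint balls. By the Riemann--Hurwitz formula, the tangle has $6-2c$ endpoints. If $c=3$, the tangle is empty. If $c=2$, it has two endpoints, of the same color. If $c=1$, it has four endpoints, whose colors generate $S_3$ and have product $1$. In this case we can identify the ball with the standard one, and number the sheets, so that the colors are
\begin{equation}\label{standard.eq}
(12),\ (12),\ (23),\ (23)
\end{equation}
in cyclic order. Indeed, if the first two colors differ, twisting the first two endpoints takes the second color through all three values. So we can make two adjacent colors agree, and then the other two agree as well.

\subsection{Moufang loops}\label{loops.sec}
A {\it loop} is a set with a multiplication and a two-sided identity, in which left and right multiplication by any element are bijections. It is a {\it Moufang loop} if it satisfies the equivalent identities
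\begin{equation}\label{moufang.eq}
(xy)(zx)=(x(yz))x,\qquad ((xy)x)z=x(y(xz)).
\end{equation}
By Moufang's theorem, any two elements of such a loop generate a group. In particular, inverses exist, $(xy)y^{-1}=x=y^{-1}(yx)$, and words in two letters need no parentheses. Normal subloops, quotients and the isomorphism theorems work as they do for groups. For these facts see~\cite[Chapters IV and VII]{Br}.

Let $P$ be a Moufang loop. Define $D(P)$ to be the set of symbols $x_{ij}$, where $x\in P$ and $i\ne j$ lie in $\{1,2,3\}$, subject to the identification
\[
x_{ij}=(x^{-1})_{ji}.
\]
We call $x_{ij}$ a {\it point} of color $(ij)$. A {\it line} is a triple $\{x_{ij},\,y_{jk},\,(xy)_{ik}\}$ with $i,j,k$ distinct. The cancellation rules above show that every ordering of the indices describes the same set of lines. Any two points of different colors lie on exactly one line. An {\it automorphism} of $D(P)$ is a permutation of the points which permutes the lines.

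For a point $a=x_{ij}$, define an involution $\tau_a$ of $D(P)$ by
\begin{equation}\label{tau.eq}
y_{jk}\longleftrightarrow (xy)_{ik},\qquad z_{ij}\longmapsto (xz^{-1}x)_{ij}.
\end{equation}
It fixes $a$ and exchanges the other two points of each line through $a$. Writing $a$ as $(x^{-1})_{ji}$ gives the same involution.

\begin{lem}\label{tau.lem}
Each $\tau_a$ is an automorphism. For any automorphism $\theta$ we have $\theta\tau_a\theta^{-1}=\tau_{\theta(a)}$.
\end{lem}

\begin{proof}
The involution sends the line $\{z_{ij},\,y_{jk},\,(zy)_{ik}\}$ to
\[
\{(xz^{-1}x)_{ij},\ (x^{-1}(zy))_{jk},\ (xy)_{ik}\}.
\]
By the second identity in~\eqref{moufang.eq}, we have $(xz^{-1}x)(x^{-1}(zy))=x(z^{-1}(zy))=xy$. So the image is a line.

The automorphisms $\theta\tau_a\theta^{-1}$ and $\tau_{\theta(a)}$ both exchange the other two points of each line through $\theta(a)$. They therefore agree on all points of two of the colors. Every remaining point is the third point of a line, so they agree everywhere.
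\end{proof}

Note that $\tau_{1_{ij}}$ simply exchanges the indices $i$ and $j$. We will often use the color-preserving automorphism $\theta_{ij}(x)=\tau_{x_{ij}}\tau_{1_{ij}}$, which acts by
\begin{equation}\label{theta.eq}
z_{ik}\mapsto (xz)_{ik},\qquad z_{jk}\mapsto (x^{-1}z)_{jk},\qquad z_{ij}\mapsto (xzx)_{ij}.
\end{equation}

\subsection{Colorings}
Fix a diagram of a $3$-colored link or tangle $L$. A {\it $P$-coloring} labels each arc by a point of $D(P)$ of the same color, so that at a crossing with over-arc labelled $a$ the labels of the under-arcs are exchanged by $\tau_a$. By Lemma~\ref{tau.lem}, the operation $(a,b)\mapsto\tau_a(b)$ makes $D(P)$ an involutory quandle. Hence $P$-colorings do not depend on the diagram~\cite{Jo}. For finite $P$, let $h_P(L)$ be their number. It is positive, since every arc may be labelled by $1$.

We recall the intrinsic description of quandle colorings from~\cite{Jo}. A {\it tether} is a path from the basepoint to $L$ which meets $L$ only at its endpoint, taken up to homotopy through such paths. A $P$-coloring assigns a label to every tether, and the label of an arc is that of the tether running straight down to it. The group $\pi_1(S^3-L)$ acts on $D(P)$, with the meridian of a tether labelled $a$ acting by $\tau_a$, and the labelling of tethers is equivariant. Consequently, the labels of all tethers form the smallest set which contains the arc labels and is closed under $(a,b)\mapsto\tau_a(b)$. If the endpoints of a tangle have labels $a_1,\dots,a_e$ in cyclic order, then
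\begin{equation}\label{sphere.eq}
\tau_{a_1}\cdots\tau_{a_e}=1 .
\end{equation}

\begin{lem}\label{twist.lem}
Consider two parallel strands in a $P$-colored diagram.
\begin{enumerate}
\item If their colors differ, then three half-twists return their labels unchanged.
\item If their labels are $x_{ij}$ and $z_{ij}$, then after $m$ half-twists the labels are $(u^mx)_{ij}$ and $(u^mz)_{ij}$, where $u=xz^{-1}$.
\end{enumerate}
\end{lem}

\begin{proof}
With a suitable sign convention, a half-twist takes the pair of labels $(a,b)$ to $(\tau_a(b),a)$. In the first case this permutes the three points of a line cyclically. In the second case it takes $(x,z)$ to $(ux,uz)$, and we iterate inside the group generated by $x$ and $z$.
\end{proof}

Thus a Montesinos move induces a bijection of $P$-colorings. Moreover, {\it any presentation can be turned into a knot by Montesinos moves}. Since $\rho$ is onto, two distinct components can be joined by an arc along which their colors differ, and a Montesinos move near this arc merges them. It therefore suffices to construct links in what follows.

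\subsection{The fundamental loop}\label{fundamental.sec}
We first identify the colorings by a group. Let $W$ be the cover of $S^3$, or of a ball, branched along a colored link or tangle $L$. Let $\Pi(W)$ be the groupoid of homotopy classes of paths in $W$ with ends in $\{p_1,p_2,p_3\}$. If a tether $t$ has color $(ij)$, its lifts at $p_i$ and $p_j$ meet on the index-$2$ curve, and form a path $\tilde t$ from $p_i$ to $p_j$.

\begin{lem}\label{group.lem}
Let $G$ be a group. The $G$-colorings of $L$ correspond bijectively to the homomorphisms $\phi:\Pi(W)\to G$, with the tether $t$ labelled $\phi(\tilde t)_{ij}$. In particular, any covering move induces a bijection between the $G$-colorings of its two tangles, which preserves boundary labels and is natural in $G$.
\end{lem}

\begin{proof}
Associate to $x_{ij}$ the $3\times3$ monomial matrix with entries $x$, $x^{-1}$ and $1$ in the positions $(i,j)$, $(j,i)$ and $(k,k)$. Then~\eqref{tau.eq} becomes conjugation of matrices. By the Wirtinger presentation, a $G$-coloring is a lift of $\rho$ to the group of monomial matrices over $G$ which sends meridians to matrices of this form.

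An arbitrary lift of $\rho$ is the same as a homomorphism $\Pi(W-f^{-1}(L))\to G$: the entry in row $i$ of the matrix of a loop is the value on its lift at $p_i$. The condition on meridians says exactly that the meridians of the index-$1$ and index-$2$ curves map to $1$. This is the condition for the homomorphism to factor through $\Pi(W)$. The lift at $p_i$ of the meridian of $t$ is homotopic in $W$ to $\tilde t$, which gives the formula for the labels. The last statement holds because boundary labels are values on paths in $\partial W$.
\end{proof}

Now let $L$ be a presentation of $M$. Choose {\it base tethers} $t_1$ and $t_2$ of colors $(12)$ and $(23)$. A coloring is {\it based} if their labels are $1_{12}$ and $1_{23}$. Define $Q(L)$ to be the Moufang loop with one generator for each arc of a diagram, one relation~\eqref{tau.eq} for each crossing, and two relations saying that the coloring is based. Homomorphisms $Q(L)\to P$ are then the same as based $P$-colorings. When we modify $L$ inside a ball, we first push the base tethers off that ball.

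\begin{restated}{Proposition~\ref{loop.prop}}
Let $L$ be a presentation of $M$. The finitely presented Moufang loop $Q(L)$ is unchanged by Montesinos moves, and $\overline{Q(L)}\cong\pi_1(M)$.
\end{restated}

\begin{proof}
By Lemma~\ref{twist.lem}(1), a Montesinos move gives a bijection of based $P$-colorings which is natural in $P$. So it preserves $Q(L)$. By Lemma~\ref{group.lem}, based colorings by a group $G$ are the homomorphisms $\Pi(M)\to G$ which are trivial on $\tilde t_1$ and $\tilde t_2$. These two paths form a tree joining $p_1,p_2,p_3$. Hence $\operatorname{Hom}(Q(L),G)=\operatorname{Hom}(\pi_1(M),G)$, naturally in $G$.
\end{proof}

\section{Constructing covers with prescribed colorings}\label{constructing.sec}

Our task is to perform surgery on $M$ while keeping a given coloring. Let $c:Q(L)\to P$ be a based coloring. Together with the quotient map to $\pi_1(M)$, it gives a based coloring by $\pi_1(M)\times P$. Denote the image of $Q(L)$ in this product by $R(c)$.

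\begin{lem}\label{labels.lem}
For every $r\in R(c)$, some tether has label $r_{12}$. If $c$ is onto, then $(1,p)\in R(c)$ for every $p$ in the kernel of $P\to\overline P$.
\end{lem}

\begin{proof}
The set of labels of tethers is invariant under $\tau_{1_{12}}$ and $\tau_{1_{23}}$, hence under all permutations of the indices. It therefore consists of all $x_{ij}$ with $x$ in some subset $R$ of $\pi_1(M)\times P$. This subset is closed under inverses, and it is closed under products by~\eqref{tau.eq}. So it is the subloop generated by the arc labels, which is $R(c)$.

Suppose $c$ is onto. The kernel of $R(c)\to\pi_1(M)$ is normal in $R(c)$, so its image $N=\{p:(1,p)\in R(c)\}$ is normal in $P$. The loop $P/N$ is a quotient of $\pi_1(M)$, hence a group. Therefore $N$ contains the kernel of $P\to\overline P$.
\end{proof}

Let $a\subset S^3$ be an embedded arc which meets $L$ exactly in its endpoints. Join the basepoint to an interior point of $a$ by a path in $S^3-L$. Continuing along either half of $a$ gives two tethers, whose labels we call the {\it end labels} of $a$. We say that $a$ is {\it admissible} if they have the same color. In that case $f^{-1}(a)$ is the disjoint union of an arc and a circle. We denote the circle by $\hat a$.

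\begin{lem}\label{arcs.lem}
Let $K_1\cup\dots\cup K_k$ be a link in $M$, with $K_s$ freely homotopic to $\gamma_s\in\pi_1(M)$. Suppose that $(\gamma_s,g_s)\in R(c)$ for each $s$. Then there are disjoint admissible arcs $a_s$, with end labels $(g_s)_{12}$ and $1_{12}$ in $D(P)$, such that $\hat a_1\cup\dots\cup\hat a_k$ is isotopic to $K_1\cup\dots\cup K_k$.
\end{lem}

\begin{proof}
By Lemma~\ref{labels.lem}, there is a tether labelled $(\gamma_s,g_s)_{12}$. Join it to $t_1$ at the basepoint, and perturb the resulting paths to disjoint embedded arcs $a_s$. These have the required end labels. By Lemma~\ref{group.lem}, the circle $\hat a_s$ is freely homotopic to $\gamma_s$. Put $A=\bigcup a_s$ and $\hat A=\bigcup\hat a_s$. Homotopic links differ by isotopies and crossing changes. It thus suffices to realize any crossing change of $\hat A$ by a homotopy of $A$ which fixes the endpoints and avoids $L$. Such a homotopy preserves end labels.

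A crossing change is specified by a framed arc $\sigma\subset M$ from $\hat A$ to itself: one pushes a finger along $\sigma$ and through the strand at the far end. By general position, we may assume that $f$ embeds $\sigma$ in $S^3-L$, and that $f(\sigma)$ meets $A$ only at its ends. Let $\sigma'$ and $\sigma''$ be the other two lifts of $f(\sigma)$. Two of the three points over an interior point of $A$ lie on $\hat A$. So exactly one of $\sigma',\sigma''$ begins on $\hat A$, and exactly one ends on $\hat A$.

We can arrange that these are different lifts. If they are not, isotope $\sigma$ in $M-\hat A$, with its ends fixed, so that it crosses an index-$1$ branch curve once and otherwise avoids $f^{-1}(L)$. This is possible because the index-$1$ curves are disjoint from $\hat A$. The isotopy does not affect the crossing change specified by $\sigma$. It inserts into $f(\sigma)$ a meridian whose monodromy fixes the sheet of $\sigma$, and so exchanges the other two sheets. After we restore general position, the terminal points of $\sigma'$ and $\sigma''$ have been exchanged.

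Now change a crossing of $A$ along $f(\sigma)$, using the framing of $\sigma$. Upstairs, this changes a crossing in each of three disjoint balls around $\sigma$, $\sigma'$ and $\sigma''$. The first change is the one we want. In each of the other two balls only one of the two strands belongs to $\hat A$, so there $\hat A$ moves by an isotopy.
\end{proof}

We next recall the Montesinos trick~\cite{Mo75}. A small ball $B$ around an admissible arc $a$ meets $L$ in two trivial strands of the same color, which we draw vertically, one on the left and one on the right. The preimage of $B$ consists of a ball and a solid torus $V$ with core $\hat a$. The horizontal equator of $\partial B$ lifts to longitudes of $V$. Replacing the vertical strands by horizontal ones therefore performs an integral surgery on $\hat a$. We may also change the picture of $B$ by a half-twist exchanging the two right endpoints. This preserves the vertical tangle and its labels, and changes the longitude by a meridian. Hence we can make the equator lift to any prescribed longitude.

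\begin{restated}{Proposition~\ref{realize.prop}}
Let $P$ be a finitely generated Moufang loop. Suppose there is a homomorphism $\pi_1(M)\to P$ whose composition with $P\to\overline P$ is onto. Then $M$ is presented by a knot $\alpha$ such that $Q(\alpha)$ maps onto $P$.
\end{restated}

\begin{proof}
Take any presentation $L$ of $M$, with the based coloring $Q(L)\to\pi_1(M)\to P$. By hypothesis, $P$ is generated by the image of this map and finitely many elements $q_1,\dots,q_k$ of the kernel of $P\to\overline P$. Add $k$ split unknots to $L$, and label the $s^{th}$ one $(q_s)_{12}$. We obtain a link $L^+$ with a surjective coloring $c:Q(L^+)\to P$.

The preimage of a small ball around the $s^{th}$ unknot consists of a ball and a product $S_s\times I$, where $S_s$ is a $2$-sphere. Cutting along these spheres and capping off recovers $M$. Thus $L^+$ presents $M^+=M\,\#\,\#^k(S^1\times S^2)$. The direct tether to the $s^{th}$ unknot has label $(\gamma_s,q_s)_{12}$, where $\gamma_s$ is represented by a knot $K_s$ which meets $S_s$ once and misses the other spheres. We take these knots disjoint. A neighborhood of $K_s\cup S_s$ is a punctured $S^1\times S^2$, and any integral surgery on $K_s$ turns it into a ball. So any integral surgery on $K_1\cup\dots\cup K_k$ yields $M$.

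By Lemma~\ref{labels.lem}, we have $(1,q_s)\in R(c)$, and hence $(\gamma_s,1)\in R(c)$. Lemma~\ref{arcs.lem} provides admissible arcs which realize $K_1\cup\dots\cup K_k$ and have all end labels equal to $1_{12}$. Near each arc, replace the vertical strands by horizontal ones. The new link presents $M$. Since the four boundary labels of each ball are equal, the coloring extends over the new strands. Every tether of $L^+$ can be pushed off the balls, and it keeps its label, so the new coloring is still onto. Finally, turn the link into a knot by Montesinos moves.
\end{proof}

\section{Counting colorings and proofs of Theorems~\ref{finite.thm} and~\ref{all.thm}}\label{counting.sec}

\subsection{Colorings by octonions}
For a prime $\ell\geq5$, let $P_\ell$ be the loop of split octonions of norm one over $\F_\ell$, modulo $\pm1$. Paige proved that $P_\ell$ is a finite, simple, non-associative Moufang loop~\cite{Pa}; see also~\cite{NV}. In particular $\overline{P_\ell}=1$. The split octonions contain the $2\times2$ matrices, so $P_\ell$ contains $PSL_2(\F_\ell)$. We abbreviate $h_{P_\ell}$ to $h_\ell$.

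\begin{lem}\label{paige.lem}
\begin{enumerate}
\item The color-preserving automorphisms of $D(P_\ell)$ act transitively on lines.
\item Let $a,a'\in D(P_\ell)$ have color $(12)$, and let $b,b'$ have color $(23)$. If $\tau_a\tau_{a'}\tau_{b'}\tau_b=1$, then $a=a'$ and $b=b'$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Applying some $\theta_{13}(x)$, we may assume that a given line contains $1_{12}$. It also contains a point $y_{13}$, and we represent $y$ by an octonion of norm one. The orthogonal complement of $\{1,y\}$ for the norm form has dimension at least six and radical of dimension at most two. It therefore contains an element $v$ of norm one. Both $v$ and $u=yv^{-1}$ have trace zero, so they square to $-1$. Thus $y=uv$, where $u$ and $v$ are involutions in $P_\ell$. By~\eqref{theta.eq}, the automorphism $\theta_{12}(v)\theta_{12}(u)$ fixes $1_{12}$ and sends $y_{13}$ to $1_{13}$.

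(2) By part (1) and Lemma~\ref{tau.lem}, we may assume that $a'=1_{12}$ and $b'=1_{23}$. Writing $a=x_{12}$ and $b=y_{23}$, the relation becomes $\theta_{12}(x)=\theta_{23}(y)$. Evaluating at $z_{13}$ gives $xz=zy$ for all $z$. Hence $x=y$, and $x$ commutes with all of $P_\ell$. Evaluating at $1_{12}$ gives $x^2=y^{-1}$, so $x^3=1$.

Lift $x$ to an octonion. Conjugation by it sends each element $z$ of norm one to $\pm z$. The cube of this conjugation is the identity, so the sign is always positive. The elements of norm one span the octonions, and only scalars commute with all octonions. Thus $x=y=1$ in $P_\ell$.
\end{proof}

\begin{lem}\label{factor.lem}
For each local move and each $\ell$, there is a positive rational number $\lambda_\ell$ such that $h_\ell(L')=\lambda_\ell\,h_\ell(L)$ whenever the move takes $L$ to $L'$.
\end{lem}

\begin{proof}
Let the move replace $T$ by $T'$. Suppose first that there are four endpoints, colored as in~\eqref{standard.eq}. By~\eqref{sphere.eq} and Lemma~\ref{paige.lem}(2), every coloring of $T$ has boundary labels of the form $(a,a,b,b)$. Such boundary labellings correspond to lines. By Lemma~\ref{paige.lem}(1), they all have the same number $w(T)$ of extensions over $T$. The coloring by $1$ shows that $w(T)\ge1$.

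Let $n$ be the number of colorings of the part of $L$ outside the ball whose boundary labels have this form. Then $h_\ell(L)=n\,w(T)$ and $h_\ell(L')=n\,w(T')$, so we take $\lambda_\ell=w(T')/w(T)$. If there are two endpoints, then~\eqref{sphere.eq} forces their labels to agree, and the same argument applies.
\end{proof}

\subsection{Finite sets of local moves}
By Lemma~\ref{factor.lem}, finitely many moves can change the sequence $(h_\ell(L))_\ell$ in only finitely many independent ways. We now construct presentations for which one term of this sequence grows while many others stay fixed.

\begin{lem}\label{family.lem}
Let $M$ be a closed, connected, oriented three-manifold and let $\Sigma$ be a finite set of primes $\ell\ge5$. There are a prime $r\geq5$ and presentations $L_0,L_1,\dots$ of $M$ such that
\[
h_\ell(L_n)=h_\ell(L_0)\ \text{ for all }\ell\in\Sigma,\qquad h_r(L_n)\ge2^n .
\]
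\end{lem}

\begin{proof}
Let $N$ be a positive multiple of $6$ and of the order of every element of $P_\ell$, for all $\ell\in\Sigma$. Let $r$ be a prime factor of $N+1$. In $PSL_2(\F_r)\subset P_r$, choose non-commuting elements $u$ and $v$ of orders $2$ and $r$, and put $g=uv$. The equations
\begin{equation}\label{uv.eq}
UV=g,\qquad U^N=V^{N+1}=1
\end{equation}
have at least two solutions in $PSL_2(\F_r)$, namely $(u,v)$ and its conjugate by $g$.

By Proposition~\ref{realize.prop}, there is a presentation $L_0$ of $M$ with a surjective coloring $c:Q(L_0)\to P_r$. By Lemma~\ref{labels.lem}, we have $(1,g)\in R(c)$. Lemma~\ref{arcs.lem} then gives an admissible arc $a$, with end labels $g_{12}$ and $1_{12}$, such that $\hat a$ bounds an embedded disk in $M$. Let $B$ be a small ball around $a$. Draw it so that the left strand is labelled $g$, the right strand is labelled $1$, and the equator lifts to the longitude of $\hat a$ given by that disk.

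Let $T$ be the pretzel tangle formed by two vertical columns of $N$ and $-(N+1)$ half-twists, placed side by side, with their inner ends joined at the top and at the bottom. Color all of $T$ by $(12)$. Let $T_n$ be a vertical stack of $n$ copies of $T$. Define $L_n$ by replacing $L_0\cap B$ with $T_n$. There are three things to check.

{\bf The cover.} The exterior of $\hat a$ is the connected sum of $M$ and a solid torus whose meridian is a lift of the equator. Hence $L_n$ presents $M\# Y$, where $Y$ is the double cover of $S^3$ branched along the closure of $T_n$ which joins its two top ends and its two bottom ends. This closure is a connected sum of $n$ copies of the pretzel link with columns $N$ and $-(N+1)$. That link is a closed $2$-braid with a single crossing, so it is the unknot. Thus $Y=S^3$.

{\bf The primes in $\Sigma$.} By Lemma~\ref{twist.lem}(2), removing $N$ half-twists from a column does not change $h_\ell$ for $\ell\in\Sigma$. Doing so in both columns turns $T$ into two vertical strands, one of which has a kink. Hence $h_\ell(L_n)=h_\ell(L_0)$.

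{\bf The prime $r$.} Given a solution of~\eqref{uv.eq}, label the left, middle and right arcs at the top of $T$ by $g$, $V$ and $1$. Lemma~\ref{twist.lem}(2) applies to the left column with $gV^{-1}=U$, and to the right column with $V$. Both columns return their labels unchanged. So $T$ has at least two colorings with both left ends labelled $g$ and both right ends labelled $1$. The restriction of $c$ to the outside of $B$ therefore extends over $T_n$ in at least $2^n$ ways.
\end{proof}

\begin{restated}{Theorem~\ref{finite.thm}}
Let $M$ be a closed, connected, oriented three-manifold and let $\mathcal F$ be a finite set of local moves. There are infinitely many $3$-colored knots presenting $M$, no two of which are related by isotopy and moves from $\mathcal F$.
\end{restated}

\begin{proof}
Lemma~\ref{factor.lem} assigns to each move in $\mathcal F$ an element $(\lambda_\ell)_\ell$ of the torsion-free abelian group $\prod_\ell\mathbb Q_{>0}$. These elements generate a free abelian group $\Lambda$ of finite rank.

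We claim that $\Lambda$ injects into $\prod_{\ell\in\Sigma}\mathbb Q_{>0}$ for some finite set $\Sigma$. If the kernel for a given $\Sigma$ is non-trivial, add to $\Sigma$ a prime at which some element of the kernel is not $1$. Since $\mathbb Q_{>0}$ is torsion-free, the rank of the kernel drops. The claim follows after finitely many steps.

Apply Lemma~\ref{family.lem} to this $\Sigma$. Turn each $L_n$ into a knot $\alpha_n$ by Montesinos moves, which preserve every $h_\ell$. Suppose that $\alpha_m$ and $\alpha_n$ are related by moves from $\mathcal F$. Then $(h_\ell(\alpha_n)/h_\ell(\alpha_m))_\ell$ lies in $\Lambda$ and is trivial on $\Sigma$, so it is trivial. In particular $h_r(\alpha_m)=h_r(\alpha_n)$. But $h_r(\alpha_n)\geq2^n$, so these numbers take infinitely many values.
\end{proof}

\subsection{Arbitrary local moves}
For Theorem~\ref{all.thm}, we use a loop whose colorings are preserved exactly. Let $\F$ be a finite field with more than three elements, and let $H$ be a subgroup of $G=SL_2(\F)$. Let $E_n(H)$ be the set of pairs $(g,u)$, where $g\in H$ and $u$ is an $n\times2$ matrix over $\F$, with multiplication
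\begin{equation}\label{E.eq}
(g,u)(h,v)=(gh,\ uh^{-1}+vg).
\end{equation}
This is a degenerate form of the Cayley--Dickson product. It defines a loop with identity $(1,0)$.

To check the first identity in~\eqref{moufang.eq}, take $x=(g,u)$, $y=(h,v)$ and $z=(k,w)$. The second coordinates of its two sides are
\[
u\big(kgh+(kgh)^{-1}\big)+vk^{-1}+wh\qquad\text{and}\qquad u\big(ghk+(ghk)^{-1}\big)+vk^{-1}+wh .
\]
These agree, because $m+m^{-1}=\tr(m)I$ in $SL_2$. So $E_n(H)$ is a Moufang loop. The second coordinates of $(xy)z$ and $x(yz)$ are
\begin{equation}\label{assoc.eq}
uh^{-1}k^{-1}+vgk^{-1}+wgh\qquad\text{and}\qquad uk^{-1}h^{-1}+vk^{-1}g+whg .
\end{equation}
Hence $E_n(H)$ is a group whenever $H$ is abelian. We write $E=E_1(G)$.

\begin{lem}\label{invariant.lem}
The number $h_E$ is unchanged by any covering move whose covers are disjoint unions of balls and solid tori.
\end{lem}

\begin{proof}
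Let the move replace $T$ by $T'$, and identify both covers with $W$, relative to the boundary. An $E$-coloring projects to a $G$-coloring. By Lemma~\ref{group.lem}, the $G$-colorings of both tangles are given by homomorphisms $\phi:\Pi(W)\to G$. It suffices to find, for each $\phi$, a bijection between the $E$-colorings of $T$ and of $T'$ lying over $\phi$ which preserves boundary labels.

The group $G^3$ acts on $D(G)$ by $x_{ij}\mapsto(g_ixg_j^{-1})_{ij}$, and it acts on homomorphisms $\phi$ by the same formula. By~\eqref{theta.eq}, the automorphisms $\theta_{12}(x)$ and $\theta_{13}(y)$ act as $(x,x^{-1},1)$ and $(y,1,y^{-1})$. Their commutator acts as $([x,y],1,1)$. Since $G$ is perfect, every element of $G^3$ acts as a product of automorphisms $\theta_{ij}(x)$. It therefore lifts to a color-preserving automorphism of $D(E)$, and we may replace $\phi$ by any translate.

Components of $W$ of degree one are balls, so at most one component is a solid torus. Choose a translate of $\phi$ which is trivial on a tree of paths joining the points $p_i$ in each component. It takes values in a cyclic subgroup $C\subset G$. The $E$-colorings over $\phi$ are then colorings by the group $E_1(C)$, and Lemma~\ref{group.lem} gives the required bijection.
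\end{proof}

\begin{lem}\label{quotient.lem}
If the commutator subgroup of $H$ contains an element of trace different from $2$, then $\overline{E_n(H)}=H$.
\end{lem}

\begin{proof}
Let $\psi$ be a homomorphism from $E_n(H)$ to a group. By~\eqref{E.eq},
\[
\big((1,u)(g,0)\big)(h,0)=(1,\,ug^{-1}h^{-1}gh)\big((g,0)(h,0)\big).
\]
Hence $\psi(1,um)=\psi(1,u)$ for all $u$ whenever $m$ is a commutator, and so for all $m\in[H,H]$. The elements $(1,u)$ multiply by addition, so $\psi(1,u(m-I))=1$. If $\tr m\ne2$, then $\det(m-I)=2-\tr m\neq0$. Thus $\psi$ is trivial on all $(1,u)$, and it factors through $H$.
\end{proof}

\begin{restated}{Theorem~\ref{all.thm}}
Suppose that $\pi_1(M)$ has an irreducible representation in $SL_2(\mathbb C)$. There are infinitely many $3$-colored knots presenting $M$, no two of which are related by isotopy and local moves. This remains true if one allows all covering moves whose covers are disjoint unions of balls and solid tori.
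\end{restated}

\begin{proof}
Since the representation is irreducible, some element of the commutator subgroup of $\pi_1(M)$ has trace $t\ne2$~\cite[Section 1.2]{CS}. The matrix entries of the representation, together with $(t-2)^{-1}$, lie in a finitely generated subring of $\mathbb C$. Its quotient by a maximal ideal is a finite field, which we enlarge to a field $\F$ with more than three elements. We obtain a surjection of $\pi_1(M)$ onto a subgroup $H\subset SL_2(\F)$ to which Lemma~\ref{quotient.lem} applies.

The map $g\mapsto(g,0)$ embeds $H$ in $E_n(H)$. By Proposition~\ref{realize.prop}, for each $n$ there is a knot $\alpha_n$ presenting $M$ with a surjection $Q(\alpha_n)\to E_n(H)$. Each row vector $\xi\in\F^n$ defines a homomorphism $E_n(H)\to E$ by $(g,u)\mapsto(g,\xi u)$, and these homomorphisms are distinct. Therefore $h_E(\alpha_n)\geq|\F|^n$. So $h_E$ takes infinitely many values on the knots $\alpha_n$, and Lemma~\ref{invariant.lem} completes the proof.
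\end{proof}

\begin{proof}[Proof of Corollary~\ref{homology.cor}]
If $M\ne S^3$, apply Theorem~\ref{all.thm} and~\cite{Ze}. Conversely, let $L$ and $L'$ present $S^3$. Each meets some ball in two trivial strands of different colors. After an isotopy and a renumbering of the sheets, we may assume that $L$ and $L'$ agree in one such ball $B$. The preimage of $B$ in each cover is a ball. By Alexander's theorem, so is the preimage of the complementary ball. Thus $L$ and $L'$ differ by a single local move.
\end{proof}

\section{Examples}\label{examples.sec}

\subsection{Links with few bridges}
A coloring of a $b$-bridge link is determined by its labels on the bridges, so $h_P(L)\le|P|^b$. If the base tethers run to two of the bridges, then $Q(L)$ is generated by $b-2$ elements. For $b\le4$, Moufang's theorem shows that $Q(L)$ is a group, and so $Q(L)=\pi_1(M)$. For instance, the connected sum of two trefoils studied in~\cite{CK} presents $S^1\times S^2$ and has $Q=\mathbb Z$.

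In the other direction, Lemma~\ref{family.lem} shows that for every $b$ there is a presentation of $S^3$ which Montesinos moves cannot bring to fewer than $b$ bridges. For the Poincar\'e sphere the same holds for all local moves together. Its fundamental group is $SL_2(\F_5)$, so one can take for $E$ a loop of order $3000$.

\subsection{The doubled Borromean rings}
Replace each of the Borromean rings by two $0$-framed parallel copies, and color the three pairs $(12)$, $(13)$ and $(23)$. Call this link $L$.

The cover is trivial over the exterior of the three rings. Over the solid torus colored $(ij)$, it consists of a solid torus in sheet $k$ and a copy of $T^2\times I$ joining sheets $i$ and $j$. Any two of the rings form an unlink. So the cover is made of three exteriors of two-component unlinks, glued in a cycle with longitudes matched. Each exterior is a connected sum of two solid tori, and each gluing joins two solid tori to form $S^1\times S^2$. The cycle contributes one more summand. Thus $L$ presents $\#^4(S^1\times S^2)$. So does a $3$-colored unlink $U$ with six components, and $h_P(U)=|P|^6$.

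Now write the Borromean rings as the closure of the pure braid in which the first strand travels along the commutator of loops around the other two. Then $L$ is a closed $6$-braid, and a coloring is determined by its six top labels. Consider the top labels
\[
w_{12},\ w_{12};\qquad y_{13},\ 1_{13};\qquad z_{32},\ 1_{32}.
\]
The loop around the first pair acts trivially on $D(P)$. By~\eqref{theta.eq}, the loops around the other two pairs act on points of color $(12)$ by $w\mapsto yw$ and $w\mapsto wz$, up to inverses. At the bottom of the braid, the labels of the first pair have been moved by a commutator of these two maps. The maps commute exactly when
\[
(yw)z=y(wz)\quad\text{for all }w.
\]
If $P$ is finite and not associative, some choice of top labels therefore fails to close up, and $h_P(L)<|P|^6$. The loop $E$ is not associative, by~\eqref{assoc.eq}. By Lemma~\ref{invariant.lem}, no sequence of local moves takes $L$ to $U$.

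\end{document}
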